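\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\textbf{No-boundary wave function for multi-field inflation:\\ a sharp $e$-folding law}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the most probable number $\N$ of $e$-foldings in the no-boundary wave function when heavy scalar fields must be classical to a tolerance $\delta$. For two quadratic fields with mass ratio $R\gg1$, the earlier estimate is $\N\simeq R^2\times\mathcal O(1)$. We replace it by an explicit formula with a bounded \emph{additive} error, uniform from fixed small $\delta$ down to exponentially small $\delta$. In the central range, $\N=\frac23(R^2+zR^{2/3})+\mathcal O(1)$, where $z$ is found by inverting $\Ai^2+\Bi^2$. The law extends to general slow-roll potentials and any number of heavy fields. We prove it from the nonlinear equations, for complex instantons that start within a fixed distance of the inflationary valley.
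\end{abstract}

\tableofcontents

\section{Introduction}

A theory of the initial state of the universe should say how long inflation lasts. The no-boundary wave function \cite{HH} answers this through complex instantons. An instanton describes a classical history when the modulus of the wave function varies slowly compared with its phase \cite{Lyons,HHH}. For a single field, the resulting probabilities favor very short inflation \cite{HHH,Maldacena}.

Hwang, Kim and Yeom \cite{HKY} proposed that a second, heavier field changes this preference. A field of mass $m_2$ near its minimum classicalizes in de Sitter space only if $m_2<3H/2$ \cite{HHH}. Freezing an inflaton of mass $m_1$, they obtained $\N>0.67\,(m_2/m_1)^2$. Together with numerical work for $(m_2/m_1)^2\le8$, this led to the estimate $\N\simeq(m_2/m_1)^2\times\mathcal O(1)$. They expected the heaviest of several fields to control the answer, and left other potentials open. The review \cite{Yeom} gives the result in the same form.

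Other work has clarified the single-field instantons. Lehners \cite{Lehners} found the rate of classicalization for exponential potentials. Janssen \cite{Janssen} and Maldacena \cite{Maldacena} gave analytic slow-roll approximations, and Wang \cite{Wang} computed the leading backreaction of a spectator with $m_2<3H/2$ in de Sitter space. None of these follows a field through the threshold $m_2=3H/2$. That crossing cannot be avoided, since $H$ falls and the favored histories start close to the threshold. We therefore ask: \textit{how classical does the heavy field become, and how many $e$-foldings does a given degree of classicality require?}

We answer both questions with error bounds. The threshold estimate of \cite{HKY} emerges as one limit of a law that fixes $\N$ up to a bounded number of $e$-foldings.

Section~\ref{sec:wf} sets up the wave function, and Section~\ref{sec:mot} explains why the inflaton cannot be frozen. Section~\ref{sec:main} states and proves the law, using estimates established in two appendices. Section~\ref{sec:con} concludes.

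\section{No-boundary wave function for several scalar fields}\label{sec:wf}

We use reduced Planck units. Einstein gravity is minimally coupled to canonical fields $\Phi=(\phi,\sigma_1,\dots,\sigma_n)$ with potential $m^2V$, where
\begin{equation}
V=v(x)+\frac12\sum_jw_j(x)\sigma_j^2,\qquad x=\sqrt\eps\,\phi .
\end{equation}
The slow-roll limit is $\eps\to0$ with $v,w_j$ fixed. The model of \cite{HKY} is
\begin{equation}\label{quad}
n=1,\quad v=x^2/2,\quad w_1=1,\quad m=m_2,\quad \eps=R^{-2},\quad R=m_2/m_1 .
\end{equation}
Define
\begin{equation}
\mu_j^2=\frac{3w_j}{v},\quad \omega_j=\re\sqrt{\mu_j^2-\tfrac94},\quad \nu_j=\re\sqrt{\tfrac94-\mu_j^2},\quad \N(x)=\frac1\eps\int^x\frac{v}{v_x}\,dx .
\end{equation}
Thus $\mu_j$ is the mass in Hubble units, and $\N$ is the slow-roll count of $e$-foldings to a fixed end point. For \eqref{quad} we take $\N=\phi^2/4$, as in \cite{HKY}.

Fix $x_f<x_-<x_+$. We assume the following.
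\begin{itemize}
\item[(H1)] Near $[x_f,x_+]$, the functions $v,w_j$ are analytic and positive, $v_x>0$, $d\mu_j/dx<0$, and $\mu_1>\mu_j$ for $j\ge2$.
\item[(H2)] $\mu_j(x_f)>3/2$ for all $j$, and $\mu_1(x_c)=3/2$ for some $x_c\in(x_-,x_+)$.
\item[(H3)] $\omega_j(x_f)/\omega_1(x_f)$ is irrational for $j\ge2$.
\end{itemize}
Condition (H3) is empty for $n=1$. For constant masses it excludes only countably many $x_f$.

\paragraph{Minisuperspace model}
The metric is $m^{-2}(-dt^2+a^2d\Omega_3^2)$, with complex $t$ and $H=\dot a/a$. A prime denotes $d/ds$, where $s=\ln a$. With $T=\frac12(\eps p^2+\sum_j\sigma_j'^2)$, the field equations are
\begin{gather}
x'=\eps p,\qquad p'=-(3+h)p-\frac{V_x}{H^2},\qquad \sigma_j''=-(3+h)\sigma_j'-\frac{w_j}{H^2}\sigma_j,\label{eom}\\
H^2=\frac{V-3e^{-2s}}{3-T},\qquad h\equiv\frac{H'}H=-T+\frac{e^{-2s}}{H^2}.\label{fried}
\end{gather}
Without the heavy fields and the curvature, $p'=-(3-T)(p+v_x/v)$. At $\eps=0$ the curve $p=-v_x/v$ is normally attracting. By Fenichel's theorem \cite{Fenichel} it persists as an invariant graph $p=-v_x/v+\mathcal O(\eps)$, jointly smooth in $(x,\eps)$ to any finite order. Hats denote real solutions on this attractor.

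\paragraph{Steepest-descent approximation}
An instanton is regular at a South Pole $a=0$, where the fields take complex values $(x_0,\sigma_0)$. It ends at real values $(a,x,\sigma_j)=(b,x_b,\chi_j)$. It contributes $e^{iS}$ to the wave function and has weight $P$, where
\begin{equation}\label{action}
S=\frac{4\pi^2}{m^2}\int(3a-a^3V)\,dt,\qquad \ln P=-2\im S .
\end{equation}
Put $s_b=\ln b$. Let $\hat x$ be the attractor solution with $\hat x(s_b)=x_b$. We label the history by $x_*=\hat x(0)$ and assign it $\N=\N(x_*)$.

\paragraph{Classicality condition}
We use the ratios $Cl_A=|\partial_A\im S|/|\partial_A\re S|$ of \cite{HHH,HKY}. The derivatives of $S$ are the final momenta, so
\begin{equation}\label{Cl}
Cl_b=\left|\frac{\im H}{\re H}\right|,\qquad Cl_\phi=\left|\frac{\im (Hp)}{\re (Hp)}\right|,\qquad Cl_j=\left|\frac{\im (H\sigma_j')}{\re (H\sigma_j')}\right|\qquad\text{at }s_b .
\end{equation}
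An instanton is \emph{$\delta$-classical} if all these ratios are at most $\delta$.

\paragraph{Choosing the integration contour}
For $\eps=0$, $\sigma_0=0$ and $x_0=x_*$, the solution is $a=H_*^{-1}\cosh H_*t$ with $H_*^2=v(x_*)/3$. The Hartle--Hawking contour runs from $t=i\pi/2H_*$ to $t=0$, and then to a fixed large real radius $e^{s_0}$. For nearby parameters we move its last point slightly to keep $a=e^{s_0}$. From there we continue along real $s$, using the scale factor as time, as in \cite{Maldacena}.

A \emph{valley instanton} is a solution on this contour such that
\begin{itemize}
\item[(V1)] $x_*\in[x_-,x_+]$ and $|x_b-x_f|\le K\eps$;
\item[(V2)] $|x_0-x_*|\le\rho$ and $|\sigma_0|\le\rho$;
\item[(V3)] $\chi_j\neq0$ and $|\sigma_j'(s_b)|\le K|\chi_j|$ for all $j$.
\end{itemize}
Here $K$ is large, $\rho$ is small, and neither depends on $\eps$. Condition (V1) lets the final slice move through a few oscillations of the heavy fields. Condition (V3) keeps it away from their zero crossings, where the wave function can have caustics.

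\paragraph{Notation}
Positive constants $c,C$, and those implied by $\mathcal O$ and $\asymp$, may depend on the model, the fixed intervals and $K$. They do not depend on $\eps$, $\delta$, $m$ or the instanton. We write $\Delta=\eps+|\sigma_0|^2$, $\|y\|^2=|y|^2+|y'|^2$ and $[y,f]=yf'-y'f$.

\section{Motivation: cutoff on a rolling background}\label{sec:mot}

\paragraph{Frozen inflaton}
In de Sitter space, with $\tau=H_*t$ and $\lambda=\sqrt{9/4-\mu^2}$, the regular linear mode is \cite{HHH}
\begin{equation}
u={}_2F_1\Big(\tfrac32-\lambda,\tfrac32+\lambda;2;\frac{1+i\sinh\tau}{2}\Big).
\end{equation}
The leading terms of its two late-time branches are
\begin{equation}\label{dS}
d(\pm\lambda)\Big(\frac{e^{\tau-i\pi/2}}4\Big)^{-3/2\pm\lambda},\qquad d(\lambda)=\frac{\Gamma(2\lambda)}{\Gamma(\frac32+\lambda)\Gamma(\frac12+\lambda)} .
\end{equation}
For real $\lambda>0$ the upper branch dominates, and $d(\lambda)\ne0$. On the Euclidean hemisphere $u$ is positive and increases away from the pole. Evaluating the conserved Wronskian at the equator therefore gives
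\begin{equation}\label{Omega}
\Omega\equiv a^3\im(\bar u\dot u)>0\qquad\text{for all }\mu>0 .
\end{equation}

\paragraph{Rolling inflaton}
For $\mu<3/2$ one branch outgrows the other forever, so $Cl_j\to0$. For $\mu>3/2$ the branches stay comparable. A frozen inflaton thus gives a sharp cutoff. A rolling inflaton allows the branches to separate only until $\mu$ reaches $3/2$, and a history that starts at $x_c$ has no such period at all. The cutoff must then depend on $\delta$, and locating it requires a formula that is uniform across $x_c$.

\section{Classicalization of multi-field inflation}\label{sec:main}

\subsection{Theoretical statements}

For each field, let $\N_j$ be the value of $\N$ at which $\mu_j=3/2$. Define $z_j$, with the sign of $\N-\N_j$, and $g_j$ by
\begin{equation}\label{langer}
\frac23|z_j|^{3/2}=\left|\int_{\N_j}^{\N}\Big|\frac94-\mu_j^2\Big|^{1/2}d\N\right|,\qquad g_j=\frac{dz_j}{d\N}.
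\end{equation}
Then $g_j$ is $\eps^{1/3}$ times a smooth positive function of $x$. With $M^2=\Ai^2+\Bi^2$, set
\begin{equation}\label{F}
\F_j(x)=\frac{\pi\omega_j}{\tanh\pi\omega_j}\,\frac{M^2(z_j)}{g_j},\qquad \kappa_j(x)=g_j\,\frac{d\ln M^2}{dz}(z_j).
\end{equation}
The first factor of $\F_j$ equals one when $\omega_j=0$. Finally, define $E_\delta$ by
\begin{equation}\label{Edelta}
\frac32E_\delta+\mu_1(x_f)\sqrt{E_\delta^2-1}=\frac{\omega_1(x_f)}\delta .
\end{equation}
Thus $E_\delta\asymp1/\delta$. On late slices, where $\mu_1(x_f)\to\infty$, it tends to $\sqrt{1+\delta^{-2}}$.

\begin{theorem}
Assume (H1)--(H3) and fix $x_1\in(x_c,x_+)$. For every sufficiently large $K$ there are $\rho,\delta_0,\eps_0>0$ with the following property. If $\eps\le\eps_0$, $\delta\le\delta_0$ and $E_\delta\le\F_1(x_1)$, then
\begin{equation}\label{law}
\F_1(x_\delta)=E_\delta
\end{equation}
has a unique solution in $[x_-,x_+]$. Put $\N_\delta=\N(x_\delta)$. Every $\delta$-classical valley instanton satisfies
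\begin{equation}\label{upper}
\ln P\le\frac{24\pi^2}{m^2}\Big[\frac1{v(x_\delta)}+C\eps-c\,\eps|\N-\N_\delta|-c|\sigma_0|^2\Big],
\end{equation}
and there exists one with
\begin{equation}\label{lower}
\ln P\ge\frac{24\pi^2}{m^2}\Big[\frac1{v(x_\delta)}-C\eps\Big].
\end{equation}
Hence the most probable ones, meaning all those obeying \eqref{lower}, have
\begin{equation}
\N=\N_\delta+\mathcal O(1),\qquad|\sigma_0|^2=\mathcal O(\eps).
\end{equation}
\end{theorem}

The proof uses three quantities on the final slice. Let $y_j=e^{3s/2}\hat H^{1/2}\sigma_j$. Dropping the index and writing $\omega_f=\omega_j(x_f)$, define at $s_b$
\begin{equation}\label{WE}
W=\im(\bar yy'),\quad E=\frac{\omega_f|y|^2+|y'|^2/\omega_f}{2W},\quad \psi=\arg\Big(\omega_f|y|^2-\frac{|y'|^2}{\omega_f}-2i\re(\bar yy')\Big).
\end{equation}
For a linear mode, $(E-1)/2$ is the occupation number, so $E$ measures squeezing. The connection between squeezing and classical behavior is familiar for cosmological perturbations \cite{Albrecht}. The appendices prove two lemmas.

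\begin{lemma}\label{L1}
There is a constant $\gamma\in(0,\frac12]$ such that every valley instanton satisfies $x_0=x_*+\mathcal O(\eps)$ and, on $[s_0,s_b]$,
\begin{gather}
\|\sigma_j\|\le C|\sigma_{0j}|e^{-\gamma s},\qquad p=-v_x/v+\mathcal O(\eps+e^{-2\gamma s}),\label{decay}\\
|\im p|+\eps^{-1}|\im x|+\Delta^{-1}|\im H|\le Ce^{-(3-\gamma)s}.\label{real}
\end{gather}
On the final slice,
\begin{equation}\label{Eform}
W_j\asymp|\sigma_{0j}|^2,\qquad \ln E_j=\ln\F_j(x_*)+\mathcal O\big(\kappa_j(x_*)+|\sigma_0|^2\big).
\end{equation}
\end{lemma}

\begin{lemma}\label{L2}
Fix $x_*\in[x_-,x_+]$. For all $s_b$ allowed by (V1) and all sufficiently small real $\chi$, there is a solution obeying (V2). It is continuous in $s_b$, and $\sigma_0\to0$ as $\chi\to0$. Suppose also that all $\chi_j\ne0$, that $|\sigma_0|^2\le\eps$, and that all $\F_j(x_*)$ exceed a suitable constant. Then, uniformly as $\eps\to0$,
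\begin{equation}\label{phase}
\psi_j=2\omega_j(x_f)s_b+\mathrm{const}+o(1),
\end{equation}
where the constant does not depend on $s_b$.
\end{lemma}

\subsection{Analytic confirmation}

We need the following properties of $M$ \cite[\S\S9.7, 9.8, 9.11]{DLMF}:
\begin{gather}
M^2(z)=\pi^{-3/2}\int_0^\infty t^{-1/2}e^{zt-t^3/12}\,dt,\\
\pi|z|^{1/2}M^2(z)=\begin{cases}1+\mathcal O(|z|^{-3}),&z\to-\infty,\\ e^{\frac43z^{3/2}}\big(1+\mathcal O(z^{-3/2})\big),&z\to+\infty.\end{cases}\label{Masym}
\end{gather}
The integral shows that $dM^2/dz>0$, and the expansions may be differentiated. For each field it follows that
\begin{equation}\label{slope}
\kappa\asymp\nu+\frac{\eps}{\omega^2+\eps^{2/3}},\qquad \frac{d\ln\F}{d\N}=\kappa+\mathcal O(\eps),\qquad \omega\F\le C .
\end{equation}
The first expression increases with $x$ and lies between $c\eps$ and $C$.

Wherever $\F_1\ge c/\delta$ we have $\omega_1\le C\delta$. On the interval where $\omega_1\le C\delta$,
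\begin{equation}\label{small}
\eps/\kappa_1\le C(\delta^2+\eps^{2/3})\ll1,\qquad d\ln\F_1/d\N\ge\kappa_1/2 .
\end{equation}
Since $\F_1(x_-)\le C$, Equation~\eqref{law} has exactly one solution.

\subsubsection{Shape of the cutoff}

The definitions \eqref{WE} give
\[
\omega_f|y|^2=W\big(E+\sqrt{E^2-1}\cos\psi\big),\qquad \re(\bar yy')=-W\sqrt{E^2-1}\sin\psi .
\]
Since $\chi_j$ is real, $H\sigma_j'$ is a real multiple of $H(\bar yy'-k|y|^2)$, where $k=\frac32+\hat H'/2\hat H=\frac32+\mathcal O(\eps)$. Lemma~\ref{L1} gives
\begin{equation}\label{Emax}
E_j\le Ce^{(3-2\gamma)s_b},\qquad Cl_b+Cl_\phi\le Ce^{-(3-\gamma)s_b}\le Ce^{-\gamma s_b}/E_j .
\end{equation}
As $s_b\ge c/\eps$, the phase of $H$ has an exponentially small effect in \eqref{Cl}. Put $\mu_fe^{i\vartheta}=\frac32+i\omega_f$, so that $\mu_f=\mu_j(x_f)$ and $0<\vartheta<\pi/2$. We obtain
\begin{equation}\label{ClE}
\frac1{Cl_j}=\frac1{\omega_f}\Big|\frac32E+\mu_f\sqrt{E^2-1}\,\cos(\psi-\vartheta)\Big|+\mathcal O(\eps E).
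\end{equation}

Now take any $\delta$-classical valley instanton. Comparing \eqref{ClE} with \eqref{Edelta} gives $E_1\ge(1-C\eps)E_\delta$. By \eqref{Eform},
\[
\ln\F_1(x_\delta)-\ln\F_1(x_*)\le C\big(\kappa_1(x_*)+|\sigma_0|^2\big).
\]
In particular $\F_1(x_*)\ge c/\delta$, so \eqref{small} applies. If $x_*<x_\delta$, the left side is at least $c\,\kappa_1(x_*)(\N_\delta-\N)$. Therefore
\begin{equation}\label{cutoff}
\eps(\N_\delta-\N)\le C\eps+C(\delta^2+\eps^{2/3})|\sigma_0|^2 .
\end{equation}
Leaving the valley can lower the cutoff only by a small multiple of $|\sigma_0|^2$.

\subsubsection{Probability distribution}

The integrand of \eqref{action} grows like $a^3$, so small imaginary parts could contribute at late times. An exact identity controls this. Let subscripts $\mathrm R,\mathrm I$ denote real and imaginary parts, and define
\begin{equation}
G(s)=-\im\int_{\rm pole}^{s}(3a-a^3V)\,dt+\frac12a^3\,\dot\Phi_{\rm R}\cdot\Phi_{\rm I}.
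\end{equation}
Since $\Phi_{\rm I}(s_b)=0$, we have $\ln P=8\pi^2G(s_b)/m^2$. With $\ell=1/H$, the equations $\Phi'=\ell\dot\Phi$ and $(a^3\dot\Phi)'=-a^3\ell\,\nabla V$ give
\begin{align*}
2a^{-3}G'={}&\ell_{\rm R}\big[2V_{\rm I}-(\nabla V)_{\rm R}\cdot\Phi_{\rm I}+\dot\Phi_{\rm R}\cdot\dot\Phi_{\rm I}\big]\\
&+\ell_{\rm I}\big[2V_{\rm R}-6a^{-2}+(\nabla V)_{\rm I}\cdot\Phi_{\rm I}+\dot\Phi_{\rm R}^2\big].
\end{align*}
The imaginary and real parts of the Friedmann constraint read
\[
V_{\rm I}+\dot\Phi_{\rm R}\cdot\dot\Phi_{\rm I}=6H_{\rm R}H_{\rm I},\qquad 2V_{\rm R}-6a^{-2}+\dot\Phi_{\rm R}^2=6H_{\rm R}^2-6H_{\rm I}^2+\dot\Phi_{\rm I}^2 .
\]
Using $\ell_{\rm R}H_{\rm I}+\ell_{\rm I}H_{\rm R}=0$, we find
\begin{equation}\label{identity}
2a^{-3}G'=\ell_{\rm R}\big[V_{\rm I}-(\nabla V)_{\rm R}\cdot\Phi_{\rm I}\big]+\ell_{\rm I}\big[\dot\Phi_{\rm I}^2+(\nabla V)_{\rm I}\cdot\Phi_{\rm I}-6H_{\rm I}^2\big].
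\end{equation}
The right side is cubic in imaginary parts. By Taylor's theorem, and because $V$ is quadratic in $\sigma$, the first bracket is $\mathcal O(|x_{\rm I}|(x_{\rm I}^2+|\sigma|^2))$. By Lemma~\ref{L1}, the second bracket is $\mathcal O(\Delta e^{-2\gamma s})$, and $x_{\rm I},\ell_{\rm I}=\mathcal O(\Delta e^{-(3-\gamma)s})$. Hence $|G'|\le C\Delta^2e^{-\gamma s}$ and $G(s_b)=G(s_0)+\mathcal O(\Delta^2)$.

The value $G(s_0)$ is smooth in $(\eps,x_0,\sigma_0)$ by Appendix A. We may therefore set $\eps=0$ and $x_0=x_*$ at a cost $\mathcal O(\eps)$. At fixed $a$ we have $m^2\partial S/\partial\sigma_j=2\pi^2a^3\dot\sigma_j$. Thus $m^2S$ is its de Sitter value plus $\pi^2a^3\sum_j\sigma_j\dot\sigma_j+\mathcal O(|\sigma_0|^4)$. The de Sitter value contributes $H_*^{-2}$ to $G$, and the quadratic terms combine to $-\frac14a^3\sum_j\im(\bar\sigma_j\dot\sigma_j)$. With $\Omega_j>0$ from \eqref{Omega},
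\begin{equation}\label{weight}
\ln P=\frac{8\pi^2}{m^2}\Big[\frac3{v(x_*)}-\frac14\sum_j\Omega_j|\sigma_{0j}|^2+\mathcal O(\eps+|\sigma_0|^4)\Big].
\end{equation}
The first term is the known slow-roll weight \cite{HHH,Janssen,Maldacena}.

\paragraph{Proof of \eqref{upper}}
For small $\rho$ the quadratic term in \eqref{weight} absorbs the quartic error. If $x_*\ge x_\delta$, the bound follows from $v_x>0$. If $x_*<x_\delta$, both $1/v(x_*)-1/v(x_\delta)$ and $\eps|\N-\N_\delta|$ are bounded by a multiple of the right side of \eqref{cutoff}. For small $\delta_0$ and $\eps_0$, the quadratic term absorbs the part of that bound proportional to $|\sigma_0|^2$.

\paragraph{Proof of \eqref{lower}}
Choose $\N=\N_\delta+L$ for a constant $L$, and take the solutions of Lemma~\ref{L2} with $|\sigma_0|^2\le\eps$. By \eqref{phase} and continuity, $\psi_1=\vartheta_1$ modulo $2\pi$ at endpoints spaced by $\pi/\omega_1(x_f)+o(1)$. There $\cos\psi_1>0$, so (V3) holds for $\sigma_1$.

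From one such endpoint to the next, $\psi_j$ advances by $2\pi\omega_j(x_f)/\omega_1(x_f)+o(1)$. For $j\ge2$, exclude arcs of total length $\pi/n$ around the zeros $\pi$ and $\pi+2\vartheta_j$ of $\frac32+\mu_f\cos(\psi-\vartheta_j)$. An irrational rotation is equidistributed uniformly in its starting point. So by (H3), for large $K$, each field excludes less than a fraction $1/n$ of the endpoints. At a remaining endpoint, (V3) holds for all fields, and \eqref{ClE} gives $Cl_j\le C/E_j$ for $j\ge2$.

Equations \eqref{Eform}, \eqref{slope} and \eqref{small} now give $\ln E_1\ge\ln E_\delta+(cL-C)\kappa_1$. Since $\kappa_1\ge c\eps$, a large fixed $L$ makes $Cl_1\le\delta$ in \eqref{ClE}. For $j\ge2$, the inequality $\mu_j<\mu_1$ and \eqref{Masym} give $E_j\ge e^{c/\eps}E_1$, so $Cl_j\le\delta$. Equation~\eqref{Emax} handles $Cl_b$ and $Cl_\phi$. The instanton is therefore $\delta$-classical, and \eqref{weight} gives \eqref{lower}. This proves the theorem. \qed

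\subsubsection{Implications for inflation}

For the model \eqref{quad}, $\mu^2=3R^2/2\N$. The threshold is at $\N_1=\frac23R^2$, where $g=\frac32R^{-2/3}$. Here $x_f$ and $x_-$ may be fixed as small, and $x_+$ as large, as we wish. For any fixed $B>0$, the most probable number of $e$-foldings takes three forms.
\begin{itemize}
\item[(a)] For $R^{-1/2}\le\delta\le\delta_0$,
\begin{equation}
\N=\frac{6R^2}{9+4\omega^2}+\mathcal O(1),\qquad \coth\pi\omega=E_\delta .
\end{equation}
On late slices the second equation becomes $\sinh\pi\omega=\delta$.
\item[(b)] For $e^{-\sqrt R}\le\delta\le R^{-1/2}$,
\begin{equation}
\N=\frac23\big(R^2+zR^{2/3}\big)+\mathcal O(1),\qquad \Ai^2(z)+\Bi^2(z)=\frac{3E_\delta}{2R^{2/3}} .
\end{equation}
\item[(c)] For $e^{-BR^2}\le\delta\le e^{-\sqrt R}$,
\begin{equation}
\N=\frac23R^2\cosh^2\theta+\mathcal O(1),\qquad \frac{2\,e^{R^2(\sinh2\theta-2\theta)}}{3\pi\tanh\theta}=E_\delta ,
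\end{equation}
where $\theta$ is the root with $\theta\gg R^{-2/3}$.
\end{itemize}
To derive these, note that by \eqref{small} an error $\mathcal O(\kappa)$ in $\ln\F$ shifts $\N_\delta$ by $\mathcal O(1)$.

In range (a), $\omega^4\ge c\eps$. Then \eqref{Masym} gives $\F=\coth\pi\omega$ with relative error $\mathcal O(\eps^2/\omega^6)=\mathcal O(\kappa)$.

In range (b), $|\N-\N_1|\le CR$ and $\kappa\ge c/R$. Freezing $g$ and the first factor of \eqref{F} at the threshold causes relative errors $\mathcal O(1/R)$ in the prefactor and in $\N-\N_1$.

In range (c), $\nu^4\ge c\eps$. Then $\F=(\pi\nu)^{-1}\exp(2\int\nu\,d\N)$ with relative error $\mathcal O(\eps/\nu^3)=\mathcal O(\kappa)$. The substitution $\nu=\frac32\tanh\theta$ evaluates the integral.

The two outer forms of $\F$ are of the kinds known from gravitational particle production \cite{Mottola,CKRS}. Equation~\eqref{F} joins them across the threshold.

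As a second example, take the axion potential $m_1^2f^2[1-\cos(\phi/f)]+\frac12m_2^2\sigma^2$. Here $\eps=f^{-2}$, and we hold $R^2/f^2<3/2$ fixed. If $\delta\to0$ with $\ln(1/\delta)=o(f^2)$, then $x_\delta\to x_c$, and the theorem gives
\begin{equation}
\N\sim-f^2\ln\Big(1-\frac{2R^2}{3f^2}\Big).
\end{equation}

\subsection{Summary}

\subsubsection{Results}
\begin{description}
\item[1. Number of $e$-foldings:] Equation~\eqref{law} fixes $\N$ up to $\mathcal O(1)$. Only the heaviest field enters it.
\item[2. The coefficient:] In the quadratic model, $\N/R^2\to2/3$ exactly when $\delta\to0$ and $\ln(1/\delta)=o(R^2)$. The limit is smaller at fixed $\delta$ and larger at exponentially small $\delta$.
\item[3. Shape of the cutoff:] Extrapolating the elliptic fit of \cite{HKY} to the axis would lower $\N/R^2$ by an order-one multiple of $|\sigma_0|^2$. By \eqref{cutoff}, this multiple is at most $\mathcal O(\delta^2+R^{-4/3})$ for valley instantons.
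\item[4. Probable initial condition:] The preferred instantons start within $\mathcal O(\sqrt\eps)$ of the valley floor.
\end{description}

\subsubsection{Comments on classicalization}

First, the law is conditional on the classicality of every field, as in \cite{HKY}. By \eqref{Emax}, the metric and the inflaton are classical on all valley instantons. If only their classicality is required, \eqref{weight} favors $x_*\simeq x_-$ whatever the heavy masses are. The componentwise condition is also coordinate dependent \cite{Janssen}. Equation~\eqref{ClE} gives it a physical meaning here: it demands an occupation number of at least about $(E_\delta-1)/2$ in the heaviest zero mode.

Second, the theorem compares valley instantons only. It does not cover South Pole values with $|\sigma_0|>\rho$, histories that start below $x_-$, or other contours. The constants are not evaluated, so the result is asymptotic in $R$. We also assume that the Hartle--Hawking saddles contribute, and we impose no allowability condition on the complex metric of the kind studied in \cite{HJK,Wang}.

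\section{Conclusion}\label{sec:con}

We have turned the mass-hierarchy estimate of \cite{HKY} into a quantitative law. One explicit function, $\F$, gives the classicality reached by a heavy field on both sides of the threshold and through it. Backreaction changes $\F$ too little to repay the weight lost by leaving the valley. The most probable classical history therefore lies within a bounded number of $e$-foldings of the solution of $\F_1=E_\delta$.

The main open problem is the comparison with instantons whose heavy fields start at Planckian values. Our method expands the region near the South Pole around de Sitter space and does not reach them.

\section*{Appendix A: Construction of the instantons}

This appendix uses only (V1) and (V2).

\paragraph{From the pole to $s_0$}
Regular solutions obey
\[
a^3\dot x=-\eps\int_{\rm pole}a^3V_x\,dt,\qquad a^3\dot\sigma_j=-\int_{\rm pole}a^3w_j\sigma_j\,dt,\qquad 3\ddot a=a(V-\dot\Phi^2).
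\]
In the variable $\dot x/\eps$ these equations are regular at $\eps=0$. Picard iteration near the pole, followed by continuation along the compact contour, shows that the data $(x,p,\sigma,\sigma')$ at $s_0$ are holomorphic in $(\eps,x_0,\sigma_0)$ near $(0,x_*,0)$. In particular $x(s_0)=x_0+\mathcal O(\eps)$. The equation for $\sigma_j$ is linear with coefficients even in $\sigma_0$. Hence the data of $\sigma_j/\sigma_{0j}$ differ from those of $u$ by $\mathcal O(\Delta+|x_0-x_*|)$.

\paragraph{From $s_0$ to $s_b$}
Suppose that $|x-\hat x|$, $\|\sigma\|$, $\eps|p|^2$ and $e^{-2s}$ are below a small constant. For the equation $\sigma''+3\sigma'+\mu^2\sigma=0$ with constant $\mu>0$,
\[
\big(|\sigma'|^2+|\sigma'+3\sigma|^2+2\mu^2|\sigma|^2\big)'=-6|\sigma'|^2-6\mu^2|\sigma|^2 .
\]
With $\mu=\mu_j(\hat x)$, the derivative remains negative definite for \eqref{eom}, whose coefficients are close to these. This gives the first bound in \eqref{decay}.

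The equation for $p$ shows that $p$ is bounded. Then $r=p+v_x/v$ obeys $r'+3r=\mathcal O(\eps+e^{-2\gamma s})$, which gives the second bound.

Let $\xi$ solve $\xi'=-\eps(v_x/v)(\xi)$ with $\xi(0)=x_0$. Since $s_b=\mathcal O(1/\eps)$, Gronwall's inequality gives $x=\xi+\mathcal O(\eps)$ and $|\xi-\hat x|\le C(\rho+\eps)$. For small $\rho$ and $\eps$ these bounds improve the initial supposition, so the solution extends to $s_b$.

The map $x_0\mapsto\xi(s_b)$ is holomorphic and uniformly bi-Lipschitz on $|x_0-x_*|\le\rho$. It sends $x_*$ to $x_b+\mathcal O(\eps)$. By Rouch\'e's theorem, $x(s_b)=x_b$ has exactly one root $x_0$ in this disc for each $\sigma_0$. The root is simple, so it is holomorphic in $\sigma_0$ and continuous in $s_b$. It satisfies $x_0=x_*+\mathcal O(\eps)$.

\paragraph{A two-point estimate}
Fix $0<\eta<3$. Suppose $X'=\eps Y$, $X(s_b)=0$ and
\[
|Y'+3Y|\le C|X|+C(\eps+e^{-2\gamma s})|Y|+Ae^{-\eta s}.
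\]
Then, for small $\eps$,
\begin{equation}\label{two}
|Y|+|X|/\eps\le C\big(|Y(s_0)|+A\big)e^{-\eta s}.
\end{equation}
Indeed, let $Q=\sup e^{\eta s}|Y|$. Integrating backward gives $|X|\le\eps Qe^{-\eta s}/\eta$. Integrating forward with Gronwall's inequality gives $Q\le C(|Y(s_0)|+A+\eps Q)$, and the last term can be absorbed.

The pair $(X,Y)=(x-\hat x,p-\hat p)$ satisfies the hypothesis with $\eta=2\gamma$ and $A=C$. Hence $|p-\hat p|+|x-\hat x|/\eps\le Ce^{-2\gamma s}$.

\paragraph{The heavy-field equation}
Each $y=y_j$ obeys exactly
\begin{gather}
y''+qy=\alpha y+\beta y',\label{yeq}\\
q=\frac{w(\hat x)}{\hat H^2}-k^2-k',\qquad \beta=\frac{\hat H'}{\hat H}-h,\qquad \alpha=\frac{w(\hat x)}{\hat H^2}-\frac{w(x)}{H^2}-k\beta .\nonumber
\end{gather}
Here $q=\mu^2(\hat x)-\frac94+\mathcal O(\eps)$ is real and smooth in $(\hat x,\eps)$. All backreaction is contained in $\alpha$ and $\beta$. By \eqref{fried} and the bounds above,
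\begin{equation}\label{ab}
(\alpha,\beta)=(\alpha_*,\beta_*)+\mathcal O(\Delta e^{-2\gamma s}),
\end{equation}
where $\alpha_*,\beta_*=\mathcal O(e^{-2s})$ are the curvature terms of de Sitter space with Hubble constant $H_*$.

\section*{Appendix B: Classicality and reality for the heavy fields}

\paragraph{Airy solutions}
We use the turning-point theorem of Olver \cite[Ch.~11, \S3]{Olver}. Earlier cosmological applications of this method include \cite{Habib,Laverda}. Let $q$ be a smooth function of $\eps s$ on a compact interval, with a single zero, which is simple. Define $z,g$ by $g=-z'>0$ and $g^2z=-q$. Then $f''+qf=0$ has real solutions
\begin{equation}\label{olver}
f_A=\sqrt{\pi/g}\,\big(\Ai(z)+e_A\big),\qquad f_B=\sqrt{\pi/g}\,\big(\Bi(z)+e_B\big),
\end{equation}
which we normalize to $|[f_A,f_B]|=1$. With $\zeta=\frac23\max(z,0)^{3/2}$, the errors obey
\[
(1+|z|)^{1/4}|e_{A,B}|+(1+|z|)^{-1/4}|de_{A,B}/dz|\le C\eps\,e^{\mp\zeta}.
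\]
For our $q$, this $z$ differs from \eqref{langer} by $\mathcal O(\eps^{1/3})$, and $g$ differs by a factor $1+\mathcal O(\eps)$. These changes alter $\ln\F$ by $\mathcal O(\kappa)$, so we use the same symbols.

Put $\Sigma=f_A^2+f_B^2$. Equations \eqref{olver} and \eqref{Masym} give
\begin{equation}\label{Sigma}
\Sigma=\frac{\pi M^2}{g}\big(1+\mathcal O(\eps)\big),\qquad \frac{\Sigma'}\Sigma=\mathcal O(\kappa),\qquad \Sigma^{-2}=\omega^2+\mathcal O(\kappa).
\end{equation}
Every complex solution of $f''+qf=0$ conserves the Ermakov--Lewis invariant
\begin{equation}\label{J}
J=|[f,f_A]|^2+|[f,f_B]|^2=\Sigma\Big|f'-\frac{\Sigma'}{2\Sigma}f\Big|^2+\frac{|f|^2}\Sigma .
\end{equation}
At $s_b$ we have $\kappa=\mathcal O(\eps)$, so $J=(\omega_f|f|^2+|f'|^2/\omega_f)(1+\mathcal O(\eps))$.

Fix a small constant $\nu_0\le\gamma/3$. Each field falls into one of two cases.

\paragraph{Case 1: $\nu(x_*)\le\nu_0$}
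Let $U(s,s')$ propagate $(f,f')$. The quantity $|f'|^2+(q+2\nu_0^2)|f|^2$ has logarithmic derivative at most $2\nu_0+C\eps$ in modulus. Hence $\|U(s,s')\|\le Ce^{\gamma|s-s'|/2}$.

Write $(y,y')=U(s,0)Z(s)$. By \eqref{yeq},
\[
Z'=U^{-1}\begin{pmatrix}0&0\\ \alpha&\beta\end{pmatrix}UZ .
\]
The coefficient matrix is $\mathcal O(e^{-\gamma s})$, so $|Z|\le C|\sigma_{0j}|$ and
\begin{equation}\label{case1}
\|\sigma_j\|^2\le C|\sigma_{0j}|^2e^{-(3-\gamma)s}.
\end{equation}

Replacing $q$ by $q_*=\mu^2(x_*)-\frac94$ changes $U^{\pm1}$ by $\mathcal O(\eps(1+s)^2e^{\gamma s/2})$, by Duhamel's formula. With \eqref{ab}, the coefficient matrix thus differs from its de Sitter value by $\mathcal O(\Delta)$ in $L^1$. Therefore
\begin{equation}\label{Z}
Z(s_b)=\sigma_{0j}\big(Z_*+\mathcal O(\Delta)\big).
\end{equation}
Here $Z_*=(Z_1,Z_2)$ is smooth in $x_*$. It gives the data at $s=0$ of the solution of $f''+q_*f=0$ to which $e^{3s/2}H_*^{1/2}u$ is asymptotic. In particular $\im(\bar Z_1Z_2)=\Omega>0$.

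For $\omega=\omega(x_*)>0$, \eqref{dS} shows that the coefficients of $e^{\pm i\omega s}$ in this solution have moduli in the ratio $e^{\pi\omega}$. Hence
\begin{equation}\label{coth}
\frac{|Z_2|^2+\omega^2|Z_1|^2}{2\im(\bar Z_1Z_2)}=\omega\coth\pi\omega .
\end{equation}
For $\omega=0$ and $\nu\le\nu_0$, smoothness makes the left side $1/\pi+\mathcal O(\nu^2)=1/\pi+\mathcal O(\kappa)$.

Apply \eqref{J} to the solution $U(s,0)Z(s_b)$, which has the same final data as $y$. Evaluating $J$ and $\im(\bar ff')$ at $s=0$ with \eqref{Sigma} gives
\[
E=\Sigma(0)\,\omega\coth(\pi\omega)\,\big(1+\mathcal O(\kappa+\Delta)\big).
\]
The error is small when $\nu_0$, $\rho$ and $\eps$ are small. This proves \eqref{Eform} in Case 1.

\paragraph{Case 2: $\nu(x_*)>\nu_0$}
Now $\kappa(x_*)\asymp1$, and the turning point $s_t$ is at least $c/\eps$. Let $D(s)=\exp\int_0^s\re\sqrt{-q}\,ds$ and $D_b=D(s_b)$. Then $D$ is nondecreasing and $\F(x_*)\asymp D_b^2$.

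Set $f_+=D_bf_A$ and $f_-=f_B/D_b$. By \eqref{olver},
\[
\|f_\pm\|\le C(|q|+\eps^{2/3})^{-1/4}D^{\pm1}\le C(1+s)^{1/2}D^{\pm1}.
\]
At $s_0$ and $s_b$ the prefactor is bounded. Write $(y,y')=\sum_\pm A_\pm(f_\pm,f_\pm')$. Equation~\eqref{yeq} gives
\[
|A_+'|+D^{-2}|A_-'|\le Ce^{-\gamma s}\big(|A_+|+D^{-2}|A_-|\big).
\]
Thus $|A_+|+D^{-2}|A_-|$ grows by at most a bounded factor forward in $s$. Likewise, $D^2|A_+|+|A_-|$ grows by at most a bounded factor backward.

It follows that $A_+(s_b)=A_+(s_1)+\mathcal O(e^{-\gamma s_1}|\sigma_{0j}|)$ for any $s_1\in[s_0,s_b]$. At fixed $s_1$, the ratio $A_+(s_1)/\sigma_{0j}$ approaches its de Sitter value as $\Delta\to0$. For large $s_1$ that value is bounded away from zero, because $d(\nu)\ne0$ in \eqref{dS}. Choosing first $s_1$ and then $\rho,\eps$, we obtain $|A_+(s_b)|\asymp|\sigma_{0j}|$. Hence
\begin{equation}\label{amp}
\|y\|\le C|\sigma_{0j}|(1+s)^{1/2}D,\qquad \|y(s_b)\|\asymp|\sigma_{0j}|D_b .
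\end{equation}
So \eqref{Eform} will follow once we show $W\asymp|\sigma_{0j}|^2$.

\paragraph{Reality}
Define the finite number
\[
\Theta=\sup_{s_0\le s\le s_b}e^{(3-\gamma)s}\sum_j\big(|\im\sigma_j^2|+|\im\sigma_j'^2|\big).
\]
The functions $p'$, $H$, $\alpha$ and $\beta$ are analytic in $(x,p,\sigma_j^2,\sigma_j'^2)$ and real for real arguments. So \eqref{two} applies to $(\im x,\im p)$ with $\eta=3-\gamma$ and $A=C\Theta$. Since $H,\alpha,\beta$ depend on $p$ only through $\eps p^2$, we get
\begin{equation}\label{imag}
\begin{split}
|\im p|+|\im x|/\eps&\le C(1+\Theta)e^{-(3-\gamma)s},\\
|\im H|+|\im\alpha|+|\im\beta|&\le C(\eps+\Theta)e^{-(3-\gamma)s}.
\end{split}
\end{equation}
By \eqref{case1}, a field in Case 1 contributes at most $C|\sigma_{0j}|^2$ to $\Theta$.

For a field in Case 2, (V3) and \eqref{amp} give $|y(s_b)|\asymp|\sigma_{0j}|D_b$. Let $\tilde y$ solve \eqref{yeq} with $\tilde y(s_b)=0$ and $\tilde y'(s_b)=1/y(s_b)$. Since $\beta$ is integrable, $|[y,\tilde y]|\asymp1$. The backward bound gives $\|y\|\|\tilde y\|\le C(1+s)$.

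The function $\im y$ solves \eqref{yeq} with the extra source $\bar y\im\alpha+\bar y'\im\beta$. Vary constants, writing $(\im y,\im y')=c_1(y,y')+c_2(\tilde y,\tilde y')$. Then $c_1(s_b)=0$ because $\chi_j$ is real, and $c_2(s_0)=\mathcal O(|\sigma_{0j}|^2)$. By \eqref{decay}, $\|y\|^2\le C|\sigma_{0j}|^2e^{(3-2\gamma)s}$. With \eqref{imag}, this gives
\[
|c_1'|\le C(1+\Theta)(1+s)e^{-(3-\gamma)s},\qquad |c_2'|\le C(1+\Theta)|\sigma_{0j}|^2e^{-\gamma s}.
\]
Integrating $c_1$ backward and $c_2$ forward, we find
\[
|\im\sigma_j^2|+|\im\sigma_j'^2|\le Ce^{-3s}\|y\|\,\|\im y\|\le C(1+\Theta)|\sigma_{0j}|^2(1+s)e^{-3s}.
\]
Summing over the fields gives $\Theta\le C|\sigma_0|^2(1+\Theta)$. For small $\rho$ this means $\Theta\le C|\sigma_0|^2$, and \eqref{imag} becomes \eqref{real}.

Finally, $W(s)=\im(\bar yy')$ obeys
\begin{equation}\label{Wprime}
W'-W\re\beta=|y|^2\im\alpha+\re(\bar yy')\im\beta=\mathcal O\big(\Delta|\sigma_{0j}|^2e^{-\gamma s}\big).
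\end{equation}
By \eqref{Omega}, $W(s_0)\asymp|\sigma_{0j}|^2$. Hence the same holds at $s_b$, which completes Lemma~\ref{L1}.

\paragraph{Proof of Lemma~\ref{L2}}
Appendix A provides the solution with $\sigma_0=0$. For it $\Theta=0$, so \eqref{imag} holds without (V3). Equation~\eqref{Wprime} then shows that each regular linear mode has $W(s_b)>0$, and so does not vanish at $s_b$. The holomorphic map $\sigma_0\mapsto\sigma(s_b)$ therefore has an invertible diagonal derivative at the origin. The inverse function theorem gives the required solutions.

Next, the final data of each field agree with those of one fixed solution of $f''+qf=0$, up to a scalar factor and a relative error $o(1)$. In Case 1 this follows from \eqref{Z}: by \eqref{J} and \eqref{coth}, $J\le C\Sigma(0)|Z|^2$ for all initial data $Z$, while $J\asymp\Sigma(0)$ for $Z_*$. In Case 2 the fixed solution is $f_+$. Indeed, splitting the integral of $A_-'$ at $s_t/2$ gives $A_-(s_b)=o(D_b^2)|\sigma_{0j}|$. Neither argument uses (V3).

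The complex number defining $\psi$ in \eqref{WE} has modulus $\sqrt{1-E^{-2}}$ times $\omega_f|y|^2+|y'|^2/\omega_f$. For the fixed solution this factor is bounded below: $E$ is large in Case 1, and $f_+$ is real in Case 2. So the relative error changes $\psi$ by $o(1)$. On the window (V1) we have $q=\omega_f^2+\mathcal O(\eps)$, and for a harmonic oscillator $\psi'=2\omega_f$. This proves \eqref{phase}. \qed

\end{document}
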